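\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Coherence constraints without models or matrices}
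\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence constraints of an operad are the indecomposable
identities among its defining relations. Markl and Shnider computed them
for Koszul operads, and showed that a quantization of an operad is
coherent exactly when its constraints lift. We give short direct proofs
of both results, using neither the bigraded model nor matrix
calculations.

Their corresponding assertion for structures on categories is false,
even for Koszul operads. We give a counterexample, and prove the
assertion for categories in which no object has a nontrivial perfect
group of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let us begin with the associative law. A product of four factors has
five bracketings, and five instances of the law connect them. These five
equations are dependent: added with suitable signs, they give $0=0$.
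If the law is weakened, the dependence turns into a condition.
When the law is replaced by a natural isomorphism, the condition is
Mac~Lane's pentagon~\cite{ML}. When it is twisted by an element
$\Phi\in V^{\ot3}$ for a bialgebra $V$, the condition is Drinfel'd's
pentagon equation~\cite{D1}. In both cases longer products impose
nothing new.

To explain this, Markl and Shnider~\cite{MS} attached to an operad $\cP$
a collection $\sC_\cP$ of \emph{coherence constraints}. Their main result
consists of three statements, which we number as in the arXiv version.
Theorem~7 of~\cite{MS} computes $\sC_\cP$ for a Koszul operad.
Theorem~21 says that $\sC_\cP$ controls the coherence of quantizations of
$\cP$, and Theorem~15 says the same for structures on categories. We
reprove the first two in full. The third cannot be proved as stated, and
we correct it.

The original computation of $\sC_\cP$ rests on the bigraded model
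of~\cite{M}. One has to construct this resolution, recognize $\sC_\cP$
among its generators, and determine the generators in the Koszul case.
Our proof (Theorem~\ref{koszul}) builds no resolution. It identifies
$\sC_\cP$ with the third homology of the bar complex of $\cP$, which is
the complex that Ginzburg and Kapranov~\cite{GK} use to define
Koszulness. The argument is modelled on Hopf's low-degree formulas for
groups~\cite[II.5]{B}. It uses the familiar acyclicity of the bar complex
of a free operad (compare~\cite{GK,F}), whose short proof is included.

For quantizations (Theorem~\ref{quant}) we factor the map that evaluates
relations as a surjection followed by a map $\iota$. Each of the two
conditions in the theorem then says that $\iota$ is injective. This
replaces the two block matrix reductions of~\cite[Lemma~23]{MS} by the
choice of one basis. The underlying principle, that flatness means
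lifting of relations, is classical in commutative algebra~\cite{A}, and
the passage to indecomposables is the idea of~\cite[Claim~22]{MS}. Both
are proved here in the form needed.

For categories the difficulty is that $\sC_\cP$ records homology, whereas
commutativity of diagrams depends on a fundamental group; see Curien and
Laplante-Anfossi~\cite{CL} for the latter point. Theorem~\ref{cat} says
what homology does give, and Example~\ref{poincare}, built from the
Poincar\'e sphere, shows that it does not give coherence. Mac~Lane's
theorem itself is of course unaffected.

No result of~\cite{MS} or~\cite{M} is used in our proofs.

\section{Presentations and their constraints}

We work over a field $\bk$ of characteristic zero. Operads may be
symmetric or non-$\Sigma$; in the latter case all group actions are to be
ignored. Vector spaces may carry an inner grading, in which case elements
are taken homogeneous and the Koszul sign rule applies. Collections of
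generators and relations live in arities $\geq2$ and, as in the arguments
of~\cite{MS}, are finite dimensional in each arity.

Let $\cP=\cF/(R)$ be a minimal presentation, where $\cF=\cF(E)$ is the
free operad, spanned by trees with vertices labelled by $E$. Let $J$ be
the free $\cF$-module on $R$. It is spanned by trees with one vertex
labelled by $R$ and the others by $E$. Expanding the distinguished vertex
by means of $R\subset\cF$ gives a map of $\cF$-modules
\[
\pi:J\longrightarrow\cF
\]
with image $(R)$. Put $Z:=\Ker\pi$.

A tree with \emph{two} vertices labelled by $R$ yields two elements of
$J$, according to which of the two is expanded. Their differences span
the submodule $\cO\subset Z$ of \emph{obvious relations}. Equivalently,
$\cO$ is generated by the elements
\begin{equation}\label{obvious}
x\circ_i\pi y-\pi x\circ_i y
\quad\text{and}\quad
b(\dots,x,\dots,\pi y,\dots)-b(\dots,\pi x,\dots,y,\dots),
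\end{equation}
where $x,y\in J$, while $b$ and the omitted arguments lie in $\cF$.

Let $D(Z)\subset Z$ be the subcollection generated by the composites, in
either order, of an element of $Z$ with an element of $\cF$ of arity
$\geq2$. Observe that $D(Z)(n)$ depends only on the spaces $Z(m)$ with
$m<n$.

\begin{definition}[\cite{MS}]
The collection of coherence constraints of $\cP$ is
\[
\sC=\sC_\cP:=Z/(\cO+D(Z)).
\]
\end{definition}

\section{Constraints and the bar complex}

For an operad $\cS$ with $\cS(1)=\bk$, let $\Br_p(\cS)$ be spanned by the
trees with $p\geq1$ vertices, labelled by elements of $\cS$ of arity
$\geq2$. Each tree is oriented by an ordering of its inner edges, and an
odd reordering changes the sign. The differential
$\partial:\Br_p(\cS)\to\Br_{p-1}(\cS)$ is the alternating sum of the
contractions of inner edges, the two adjacent labels being composed.

Suppose that $\cP$ is \emph{quadratic}, that is, $E=E(2)$ and $R=R(3)$.
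In arity $n$ the top term of $\Br(\cP)$ consists of binary trees labelled
by $E$. The transpose of $\partial$ inserts $\cP(3)^*=R^\perp$ into such
trees, so its cokernel is, up to the sign twist, the defining presentation
of the quadratic dual $\cP^!$. Thus
\begin{equation}\label{top}
H_{n-1}(\Br(\cP))(n)\cong\sgn\ot\cP^!(n)^*.
\end{equation}
By definition, $\cP$ is \emph{Koszul} if there is no other homology:
\begin{equation}\label{def-koszul}
H_p(\Br(\cP))(n)=0\quad\text{for }p\neq n-1.
\end{equation}
See~\cite[Section~4.1]{GK}, where both statements are phrased for the
dual complex.

\begin{proposition}\label{hopf}
For every quadratic operad there is an equivariant isomorphism
$\sC_\cP\cong H_3(\Br(\cP))$.
\end{proposition}

\begin{proof}
In arities $n\leq3$ the map $\pi$ is injective and no tree has three
vertices, so both sides vanish. Fix $n\geq4$.

Let $\cS$ be the free operad on $E$, placed in degree $q=0$, and a copy of
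$R$, placed in degree $q=1$. Give it the differential $d$ that extends
the inclusion $R\subset\cF$. Then $d:\cS_1\to\cS_0$ is $\pi:J\to\cF$, and
$d\cS_2=\cO$ by the description of $\cO$ in terms of trees. Hence
\[
H_0(\cS)=\cP,\qquad H_1(\cS)=Z/\cO.
\]
Consider the finite double complex $\Br_p(\cS)_q(n)$, where $p\geq1$ and
$q\geq0$.

It is spanned by trees labelled by generators of $\cS$, in which some
inner edges are marked as cuts, and $\partial$ removes one cut at a time.
For a fixed tree this is a tensor product of acyclic complexes
$\bk\to\bk$, one for each inner edge. Since $n\geq4$, there is at least
one inner edge. So the total complex is acyclic.

Now take homology first for $d$ and then for $\partial$. The K\"unneth
formula gives $\mathrm E^2_{p,0}=H_p(\Br(\cP))(n)$. It also shows that
$\mathrm E^1_{1,1}=(Z/\cO)(n)$, and that $\mathrm E^1_{2,1}$ consists of
two-vertex trees with one label in $Z/\cO$ and one in $\cP$. The map
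$\partial$ composes these labels, so $\mathrm E^2_{1,1}=\sC(n)$. The only
remaining differential that enters or leaves the position $(3,0)$ or
$(1,1)$ is
\[
d^2:H_3(\Br(\cP))(n)\longrightarrow\sC(n).
\]
It is an isomorphism, because the spectral sequence converges to zero.
\end{proof}

\begin{theorem}[{\cite[Theorem~7]{MS}}]\label{koszul}
If $\cP$ is a Koszul quadratic operad, then $\sC_\cP(n)=0$ for $n\neq4$,
and $\sC_\cP(4)\cong\sgn\ot\cP^!(4)$ as representations of $\Sigma_4$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{hopf} with~\eqref{top} and~\eqref{def-koszul}.
The dual in~\eqref{top} may be dropped, since finite dimensional
representations of $\Sigma_4$ over $\bk$ are self-dual.
\end{proof}

\begin{remark}\label{integral}
The proof of Proposition~\ref{hopf} is valid over $\ZZ$ if $E$ and all
$\cP(n)$ are free abelian groups. Indeed, the K\"unneth formula was
needed only for $q\leq1$, and there it has no Tor terms when $H_0(\cS)$
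is free.
\end{remark}

\section{Coherence of quantized operads}

We return to an arbitrary $\cP=\cF/(R)$ and recall the setting
of~\cite[Section~6]{MS}. Let $V$ be an associative unital algebra with an
augmentation $\eps:V\to\bk$. Put $W_n:=V^{\ot n}$, and let $\fm_n$ be the
kernel of the induced augmentation $\eps:W_n\to\bk$. We omit the index
$n$ when it is determined by the arity.

The algebras $W_n$ are assumed \emph{local}: every element outside
$\fm_n$ is invertible. This is the property used in~\cite{MS} under the
name of completeness; see Remark~\ref{local}. It enters only through
Nakayama's lemma:
\begin{itemize}
\item[(N)] Let $X$ be a finitely generated right $W_n$-module. Any lift
of a basis of $X/X\fm_n$ generates $X$, and is a basis of $X$ if $X$ is
free.
\end{itemize}

For each $n$ with $E(n)\neq0$ we are given a homomorphism of augmented
algebras $\Delta^n:V\to W_n$. The relative free operad has components
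\[
\cF_V(n)=\cF(n)\ot W_n.
\]
It contains $\cF$ and $\cF_V(1)=V$. Its elements are trees with
coefficients from $V$ on the leaves. To compose them, one grafts the
trees and moves the coefficients to the leaves by the rule
$v\cdot e=e\cdot\Delta^n(v)$, for a generator $e$ of arity $n$. In the
symmetric case, permuting the inputs of $e$ permutes the factors of
$\Delta^n$. The augmentation gives an operad map $\eps:\cF_V\to\cF$ with
kernel $M:=\cF\ot\fm$.

Let $R_V(n)\subset\cF_V(n)$ be stable under $\Sigma_n$, under $V$ on the
left and under $W_n$ on the right. Suppose that it has a $W_n$-basis that
$\eps$ takes to a basis of $R(n)$. If $I$ is the ideal generated by $R_V$,
then
\[
\cP_V:=\cF_V/I
\]
is called a \emph{$V$-quantization} of $\cP$. We have
$\cP_V(n)/\cP_V(n)\fm=\cP(n)$.

\begin{definition}[\cite{MS}]
The quantization $\cP_V$ is coherent if, for all $n$, there is an
isomorphism of right $W_n$-modules $\cP_V(n)\cong\cP(n)\ot W_n$ that is
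the identity modulo $\fm$.
\end{definition}

By (N), this just says that each $\cP_V(n)$ is a free $W_n$-module.

Choose an equivariant linear section $r\mapsto\tilde r$ of
$\eps:R_V\to R$, averaging over $\Sigma_n$ if necessary, and let
$\widetilde R$ be its image. By (N), the section takes a basis of $R$ to
a $W$-basis of $R_V$. Therefore
\begin{equation}\label{RV}
R_V=\widetilde R\,W\quad\text{and}\quad R_V\cap M=\widetilde R\,\fm.
\end{equation}
The section extends to a map of $\cF$-modules $J\to I$,
$x\mapsto\tilde x$, with $\eps(\tilde x)=\pi x$. The quantized version of
$\pi$ is
\[
\pi_V:J(n)\ot W_n\longrightarrow\cF_V(n),\qquad
x\ot w\longmapsto\tilde xw.
\]
Reduction modulo $\fm$ sends $\Ker\pi_V$ into $Z$. Its image
$\Lambda\subset Z$ consists of the \emph{liftable} identities. We obtain
the composite
\[
\Xi:\Ker\pi_V\ot_W\bk\twoheadrightarrow\Lambda\subset Z
\twoheadrightarrow\sC .
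\]

\begin{lemma}\label{push}
The image of $\pi_V$ is $I$. The collection $I\fm$ is an ideal of
$\cF_V$, and it contains every composite, in either order, of an element
of $I$ with an element of $M$.
\end{lemma}

\begin{proof}
The ideal $I$ is spanned by trees with one vertex labelled by
$\widetilde R$ and the others by $E$, in which each edge, including the
root and the leaves, carries either $1$ or a coefficient from $\fm_1$.
The trees with at least one coefficient from $\fm_1$ span an ideal $N$.
It contains $I\fm$ and all the composites in question.

We have $\fm_1E\subset E\fm$, and
$\fm_1\widetilde R\subset\widetilde R\fm$ by~\eqref{RV}. So a coefficient
from $\fm_1$ can be moved from the output of any vertex to its inputs,
and each resulting tree still has a coefficient from $\fm_1$. Working
from the root to the leaves, we get $I=\pi_V(J\ot W)$ and
$N\subset\pi_V(J\ot\fm)=I\fm$.
\end{proof}

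\begin{theorem}[{\cite[Theorem~21]{MS}}]\label{quant}
A $V$-quantization $\cP_V$ is coherent if and only if $\Xi$ is
surjective.
\end{theorem}

\begin{proof}
Factor $\pi$ into maps of $\cF$-modules
\[
J\stackrel{\lambda}{\longrightarrow}I/I\fm
\stackrel{\iota}{\longrightarrow}\cF,
\]
where $\lambda(x)$ is the class of $\tilde x$, and $\iota$ is the
reduction of the inclusion $I\subset\cF_V$. By Lemma~\ref{push},
$\lambda$ is onto. Its kernel is $\Lambda$, because $\tilde x\in I\fm$
means that $x\ot1-z\in\Ker\pi_V$ for some $z\in J\ot\fm$. We show that
both conditions of the theorem are equivalent to the injectivity of
$\iota$.

\smallskip
\emph{Surjectivity of $\Xi$.}
Being the kernel of $\lambda$, the collection $\Lambda$ is an
$\cF$-submodule. For $x,y\in J$, the elements $\tilde x-\pi x$ and
$\tilde y-\pi y$ lie in $M$, so the lemma gives
\[
\tilde x\circ_i\pi y\equiv\tilde x\circ_i\tilde y
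\equiv\pi x\circ_i\tilde y\pmod{I\fm}.
\]
For the same reason, $\lambda$ sends both terms of the second expression
in~\eqref{obvious} to the class of
$b(\dots,\tilde x,\dots,\tilde y,\dots)$. Hence $\cO\subset\Lambda$, and
$\Xi$ is onto if and only if $Z=\Lambda+D(Z)$. If $Z$ and $\Lambda$ agree
in arities below $n$, then $D(Z)(n)\subset\Lambda(n)$. By induction, the
condition is therefore equivalent to $Z=\Lambda$. As $\lambda$ is onto,
this says that $\iota$ is injective.

\smallskip
\emph{Coherence.}
If $\cP_V(n)$ is free, then $I(n)$ is a direct summand of $\cF_V(n)$, so
$\iota$ is injective in arity $n$. Conversely, suppose that $\iota$ is
injective in arity $n$. Lift a basis of $I(n)/I(n)\fm$ to
$a_1,\dots,a_s\in I(n)$. The module $I(n)$ is finitely generated by the
lemma, so the $a_i$ generate it by (N). The elements $\eps(a_i)$ are
linearly independent; complete them by $b_1,\dots,b_t$ to a basis of
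$\cF(n)$. By (N), the $a_i$ and $b_j$ together form a basis of
$\cF_V(n)$. Thus $\cP_V(n)$ is free on the $b_j$.
\end{proof}

The following consequence is an operadic counterpart of Drinfel'd's
deformation principle for Koszul algebras~\cite{D2}.

\begin{corollary}\label{four}
A $V$-quantization of a Koszul quadratic operad is coherent if and only
if $\cP_V(4)$ is a free $W_4$-module.
\end{corollary}

\begin{proof}
If $\cP_V(4)$ is free, then $\iota$ is injective in arity $4$, so
$\Lambda(4)=Z(4)$. By Theorem~\ref{koszul}, $\Xi$ is onto. The converse
is part of the definition.
\end{proof}

\begin{example}
The non-$\Sigma$ associative operad is Koszul~\cite{GK}. Quantize it by
the relation $(1(23))\cdot\Phi-((12)3)$, where $\Phi\in W_3$ satisfies
$\eps(\Phi)=1$ and
$(\id\ot\Delta)\Delta(v)\,\Phi=\Phi\,(\Delta\ot\id)\Delta(v)$ for all
$v\in V$. In arity $4$, four of the five relations express the other
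bracketings in terms of $1(2(34))$. The fifth then gives
$\cP_V(4)\cong W_4/\delta W_4$, where
\[
\delta=(1\ot\Phi)\,(\id\ot\Delta\ot\id)(\Phi)\,(\Phi\ot1)
-(\id\ot\id\ot\Delta)(\Phi)\,(\Delta\ot\id\ot\id)(\Phi).
\]
Since $\delta\in\fm_4$, this module is free exactly when $\delta=0$. So
coherence is the pentagon equation, as in~\cite[Example~24]{MS}.
\end{example}

\begin{remark}\label{local}
The algebras $W_n$ are local if $\fm_1$ is nilpotent. They are also local
if $V$ is $\fm_1$-adically complete and tensor powers are completed. In
that case the proof is the same, with the moves in Lemma~\ref{push}
applied termwise to convergent series.

At the start of~\cite[Section~6]{MS} only $V$ is declared local, but the
proof there inverts elements and matrices over $W_n$, and the theorem
does need this. Take $V=\bk[t]_{(t)}$ with ordinary tensor powers and
$\Delta(v)=\eps(v)\,1\ot1$. Quantize the associative law $r$ to
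$r\cdot(1+t_1+t_2)$, where $t_i$ denotes $t$ in the $i$th factor. Since
$1+t_1+t_2$ is not a unit of the domain $W_3$, the module $\cP_V(3)$ has
torsion. On the other hand, the five basis elements of $J(4)$ satisfy
$\tilde x_i=\pi(x_i)u_i$ with $\eps(u_i)=1$. The pentagon $\sum\pm x_i$,
which spans $\sC$, therefore lifts to
$\sum\pm x_i\ot\prod_{j\neq i}u_j$, and $\Xi$ is onto.
\end{remark}

\section{Coherence of structures on categories}

Let $\cL=\langle B;K\rangle$ be a non-$\Sigma$ operad of sets, given by
generators $B$ and equations $K$ between trees. Let $\sG(n)$ be the graph
whose vertices are the $B$-labelled trees with $n$ leaves, and whose edges
are the single applications of an equation. In this section $J$, $Z$,
$\cO$ and $\sC$ are formed over $\ZZ$, for the linear span of $\cL$.
Then $\pi$ is the boundary map of the graph, so $Z(n)=H_1(\sG(n);\ZZ)$.

A \emph{$(B,K)$-structure} on a category assigns a functor of $n$
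variables to each generator of arity $n$, and a natural isomorphism to
each equation. Every tree $t$ then gives a functor, and every closed path
at $t$ gives an automorphism of that functor. These automorphisms form a
group $\Hol(t)$. A closed path \emph{commutes} if its automorphism is the
identity, and the structure is \emph{coherent} if all closed paths
commute.

Theorem~15 of~\cite{MS} asserts that a structure is coherent as soon as a
set of closed paths representing a basis of $\sC$ commutes. Its proof
relies, in~\cite[Proposition~14]{MS}, on the claim that loops forming a
homology basis of a graph generate its fundamental group. They need not
even generate it normally. The argument does prove the following.

\begin{theorem}\label{cat}
Suppose that, for a $(B,K)$-structure, $\sC$ is generated by classes of
commuting closed paths. If all closed paths of arity less than $n$
commute, then $\Hol(t)$ is perfect for every tree $t$ of arity $n$.

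In particular, the structure is coherent if no automorphism group of an
object contains a nontrivial perfect subgroup, for instance if these
groups are all solvable.
\end{theorem}

\begin{proof}
Abelianize the surjection $\pi_1(\sG(n),t)\to\Hol(t)$, and extend it by
zero on the other components of $\sG(n)$. We get a surjection
$h:Z(n)\to\Hol(t)^{\rm ab}$ that kills the class of every commuting path.
Now $\cO(n)$ is spanned by squares, which commute by naturality and
functoriality. The group $D(Z)(n)$ is spanned by closed paths of smaller
arity grafted to fixed trees, and these commute by assumption. So $h$
factors through $\sC(n)$, where it vanishes. Thus $\Hol(t)$ is perfect.

Evaluation at a tuple of objects maps $\Hol(t)$ onto a perfect group of
automorphisms of an object. If all such groups are trivial, so is
$\Hol(t)$, and coherence follows by induction on $n$.
\end{proof}

\begin{example}\label{poincare}
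We construct a Koszul operad with $\sC=\sC(4)$, and a structure in which
\emph{every} closed path of arity $4$ commutes, but which is not
coherent. Hence~\cite[Theorem~15]{MS} fails however the representing
paths are chosen. The construction adapts the link between Koszul algebras
and Cohen--Macaulay posets found by Polo~\cite{P} and Woodcock~\cite{W};
see also~\cite{RS}.

\smallskip
\emph{The operad.}
Let $Y$ be a PL triangulation of the Poincar\'e homology $3$-sphere, and
let $\Gamma=\pi_1(Y)$, a group of order $120$. Adjoin a least element
$\hat0$ and a greatest element $\hat1$ to the poset of nonempty simplices
of $Y$. If $[x,y]$ is an interval of length $\ell$, then the open
interval $(x,y)$ is the face poset of the boundary of a simplex, of a
link, or of $Y$. It therefore has the integral homology of $S^{\ell-2}$.
It consists of two points if $\ell=2$, and is connected if $\ell\geq3$.

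Take a binary generator $b_{xy}$ whenever $y$ covers $x$. For each
interval $[x,y]$ of length two, with middle elements $z$ and $z'$, impose
\[
b_{xz}\circ_1b_{zy}=b_{xz'}\circ_1b_{z'y}.
\]
Distinct equations involve disjoint pairs of trees, so they are linearly
independent.

Call an inner edge of a tree \emph{tight} if it has the form
$b_{xz}\circ_1b_{zy}$. The other inner edges separate the tree into
\emph{blocks}, each of which spells a maximal chain of some interval.
An equation changes one interior element of one such chain, and does not
affect which edges are tight. Any two maximal chains of an interval are
related by such changes. This is clear for $\ell\leq2$. For $\ell\geq3$
it holds by induction for chains with a common interior element, and then
for all chains because $(x,y)$ is connected. An element of $\cL$ is thus
a tree of blocks in which each block remembers only its interval.

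\smallskip
\emph{Koszulness.}
The integral bar complex splits according to the composite
$t\in\cL(n)$ of all the labels. A basis element of the summand of $t$ is
a way of cutting $t$ into pieces. It is given by a set of non-tight inner
edges and, for each block $[x,y]$, a possibly empty chain of cut points
in $(x,y)$. The differential removes one cut at a time. Up to a shift,
the summand is therefore the tensor product of a complex
$\ZZ\stackrel{=}{\to}\ZZ$ for each non-tight inner edge and of the
augmented chain complex of $(x,y)$ for each block.

This product is acyclic unless $t$ is a single block $[x,y]$, of length
$n-1$. In that case its $p$th homology is $\widetilde H_{p-2}((x,y))$,
which vanishes for $p\neq n-1$ and is $\ZZ$ for $p=n-1$.
So~\eqref{def-koszul} holds over $\ZZ$ and over $\bk$, and $\sC=\sC(4)$
by Remark~\ref{integral}.

\smallskip
\emph{The structure.}
Regard $\Gamma$ as a category with one object, and let every generator
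act as the constant bifunctor. A natural isomorphism between constant
functors is just an element of $\Gamma$. Using a spanning tree, assign
elements $g(v,v')=g(v',v)^{-1}\in\Gamma$ to the oriented edges of $Y$, so
that the composite along a closed edge path is $1$ exactly when the path
is null-homotopic. For an edge $e=\{v,v'\}$ of $Y$, assign $g(v,v')$ to
the equation of $[\hat0,e]$, read as replacing $v$ by $v'$. Assign $1$ to
all other equations.

A constant functor sends every morphism to $1$. So an edge of $\sG(n)$
acts as $1$ unless it applies the equation of some $[\hat0,e]$ at the
root. We need therefore consider only components of $\sG(n)$ in which the
root label has the form $b_{\hat0v}$. Along a closed path in such a
component, the vertex $v$ traces a closed edge path in $Y$. The first
path commutes exactly when the second is null-homotopic.

In arity $4$ the block at the root is an interval $[\hat0,\sigma]$ of
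length at most $3$. Hence $\sigma$ is a simplex, and $v$ never leaves it.
All closed paths of arity $4$ therefore commute.

In arity $6$, consider the component formed by the maximal chains of
$[\hat0,\hat1]$. Any two chains through a vertex $v$ are connected
without moving $v$, and in a chain through $v$ and $e=\{v,v'\}$ we may
replace $v$ by $v'$. So every closed edge path of $Y$ is traced by a
closed path of $\sG(6)$. Since $\Gamma\neq1$, the structure is not
coherent.
\end{example}

\end{document}
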